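\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,dsfont,hyperref}
\usepackage[letterpaper, portrait, margin=25.5mm]{geometry}

\newcommand{\1}{\mathds{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\cl}{\mathrm{cl}}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{question}[dummy]{Question}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}

\begin{document}

\title{Propagation of order continuity from a sublattice to its closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bilokopytov proved that $\sigma$-order continuity of a homomorphism between Archimedean vector lattices passes from a sublattice to its uniform closure, if the domain or the co-domain has the $\sigma$-property. We show that this hypothesis cannot be removed, and we find the exact conditions which replace it. The conclusion holds for all positive operators into $E$ iff $E$ has a local version of the $\sigma$-property. It holds for all positive operators that factor through $F$ iff every Archimedean quotient of $F$ has this local property. For homomorphisms we obtain the corresponding characterizations for nets of any given cardinality, and we describe the co-domains for which order continuity itself passes to the closure. We also answer in the negative a question of Bilokopytov about the $\sigma$-order adherence of a $\sigma$-regular sublattice, and show that its $\sigma$-regularity is governed by weak $\sigma$-distributivity.\\

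\emph{Keywords:} Vector lattices, Order continuity, Uniform closure, Regular sublattices;

MSC2020 46A19, 46A40, 47B60.
\end{abstract}

\section{Introduction}

Let $T:F\to E$ be a positive operator between Archimedean vector lattices, which is order continuous or $\sigma$-order continuous on a sublattice $H$. We ask whether it remains so on the (relative) uniform closure $\overline{H}$. The difficulty is that an infimum in $H$ need not be an infimum in $\overline{H}$. This does not happen if $H$ is regular or majorizing, and then order continuity does pass to the closure (see \cite[Corollary 10.2]{erz}, and the recent extension results in \cite{bt} and \cite{ext}). For arbitrary sublattices the best result known to us is \cite[Theorem 10.3]{erz}, which generalizes a theorem of Wnuk cited there: $\sigma$-order continuity passes from $H$ to its uniform adherence and closure, provided that $T$ is a homomorphism and either $F$ or $E$ has the $\sigma$-property. Our aim is to bring this theorem to its sharp form. The paper is organized as follows.\medskip

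In Section \ref{stame} we prove a propagation principle (Theorem \ref{key}) for an arbitrary Hausdorff locally solid convergence and for nets of arbitrary cardinality. In Section \ref{sloc} we introduce the local $\sigma$-property and its analogues for larger cardinals, and show (Proposition \ref{tame}) that they make this principle applicable to the uniform convergence. The local $\sigma$-property is shared by the lattices with the $\sigma$-property and by the weakly $\sigma$-distributive ones, such as all order dense sublattices of $L_{0}[0,1]$.\medskip

Section \ref{smain} contains the main results. We show (Theorem \ref{codomain}) that $\sigma$-order continuity passes to the closure for all positive operators into $E$ if and only if $E$ has the local $\sigma$-property. It does so for all positive operators which factor through $F$ if and only if all Archimedean quotients of $F$ have the local $\sigma$-property (Theorem \ref{domain}). In both cases the necessity is witnessed by homomorphisms. Both theorems have versions for every infinite cardinal, which lead to a description (Corollary \ref{nets}) of the lattices $E$ such that order continuity of the homomorphisms into $E$ passes to the closure.

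In Section \ref{sex} we give concrete counterexamples. In particular, the sequential version of \cite[Corollary 10.2]{erz}, discussed at the end of that paper, is false (Example \ref{ex1}), and order continuity may be lost even for a positive functional on a Banach lattice (Example \ref{ex2}). We do not characterize the lattices $F$ for which the conclusion holds merely for the operators defined on $F$ itself (see Remark \ref{power} and Question \ref{quest}).

Section \ref{sreg} deals with the $\sigma$-order convergence. We answer all parts of \cite[Question 11.2]{erz} in the negative, and prove (Theorem \ref{sigreg}) a sequential counterpart of \cite[Theorem 9.1]{erz} under the assumption of weak $\sigma$-distributivity, which is necessary in an appropriate sense.\medskip

Some of our tools have predecessors. The strategy of Theorem \ref{key}, which is to produce a lower bound in $H$ from a set of approximants, is that of \cite[Theorem 10.3]{erz}. Approximation with summable errors is classical in the study of norm completions (see \cite{lux}). The role of the somewhere dense unions of nowhere dense sets in the Stone space is modeled on Wright's solution \cite{wright} of the measure extension problem. Adjoining the values at a dense set of points is reminiscent of \cite[Examples 9.8 and 9.9]{erz}, and finitely supported functions on an uncountable set are used in \cite{mtt}, as they are here, to control monotone sequences.\bigskip

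\textbf{Conventions. }All vector lattices are Archimedean, and $\kappa$ is an infinite cardinal. We write $F^{\delta}$ for the order completion of $F$, and $F_{e}$ for the ideal generated by $e\in F_{+}$. For $A\subset F_{+}$ let $A^{\wedge}$ be the set of infima of the nonempty finite subsets of $A$, and let $A^{\vee}$ be the set of suprema of its finite subsets, including $0$.

A net $(f_{\alpha})$ converges \emph{uniformly} to $f$ if there is a \emph{regulator} $u\in F_{+}$ such that for every $\varepsilon>0$ we eventually have $|f_{\alpha}-f|\le\varepsilon u$. The set of the uniform limits of nets (equivalently, sequences) in $H$ is the \emph{adherence} $\overline{H}^{1}$, and the least uniformly closed set containing $H$ is the \emph{closure} $\overline{H}$. Both are sublattices if $H$ is. Order bounded operators preserve uniform convergence, and in a Banach lattice $\overline{H}$ is the norm closure. For these facts and for locally solid convergences in general see \cite{erz} and \cite{bctw}. The quotient by an ideal is Archimedean iff the ideal is uniformly closed (\cite[Theorem 2.23]{ab}).

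A positive operator $T:F\to E$ is $\kappa$\emph{-order continuous} if $\bigwedge TA=0$, for every downward directed $A\subset F_{+}$ with $|A|\le\kappa$ and $\bigwedge A=0$. For $\kappa=\aleph_{0}$ this is $\sigma$-order continuity, and order continuity means $\kappa$-order continuity for all $\kappa$. For the restriction of $T$ to a sublattice, $\bigwedge A$ is computed in that sublattice. We say that $T$ \emph{propagates} $\kappa$-order continuity if for all sublattices $H\subset L\subset\overline{H}$ of $F$ the $\kappa$-order continuity of $T|_{H}$ implies that of $T|_{L}$. Propagation of order continuity is defined in the same way.

\section{Tame operators}\label{stame}

In this section $F$ is endowed with a Hausdorff locally solid linear convergence. We will use that the lattice operations are continuous and that $F_{+}$ is closed. A $\kappa$\emph{-net} is a net whose index set has cardinality at most $\kappa$. Let $\cl_{\kappa}H$ be the least set which contains $H$ and the limits of all its own convergent $\kappa$-nets. This set is the closure of $H$ if $\kappa$ is large enough. For the uniform convergence it is $\overline{H}$, for every $\kappa$.

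We will call a positive operator $T:F\to E$ $\kappa$\emph{-tame} if the following holds. Given $f\in F_{+}$, $0<e\in E$ and a family of at most $\kappa$ null $\kappa$-nets in $F_{+}$, one can select a tail of each of these nets so that the union $X$ of the selected tails satisfies
$$e\not\le\bigvee_{x\in X^{\vee}}T(f\wedge x).$$
The supremum is taken in $E^{\delta}$, where it exists because $T(f\wedge x)\le Tf$.

\begin{theorem}\label{key}
Let $T:F\to E$ be $\kappa$-tame, and let $H\subset F$ be a sublattice such that $T|_{H}$ is $\kappa$-order continuous. Let $A\subset(\cl_{\kappa}H)_{+}$ be nonempty and directed downward, with $|A|\le\kappa$. If $TA$ has a strictly positive lower bound in $E$, then $A$ has a strictly positive lower bound in $H$.

In particular, $T|_{L}$ is $\kappa$-order continuous for every sublattice $L$ with $H\subset L\subset\cl_{\kappa}H$.
\end{theorem}
\begin{proof}
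Let $TA\ge e>0$. Fix $a_{0}\in A$. As $A$ is directed downward, we may replace it with $A\cap[0,a_{0}]$. Since $f\mapsto f^{+}$ is continuous, we have $A\subset\cl_{\kappa}(H_{+})\subset F_{+}$.

The set $\cl_{\kappa}(H_{+})$ is the union of the transfinite chain in which $H_{0}=H_{+}$, and $H_{\xi}$ consists of the limits of the $\kappa$-nets in $\bigcup_{\eta<\xi}H_{\eta}$. The least $\xi$ with $f\in H_{\xi}$ will be called the rank of $f$. To every $f\in\cl_{\kappa}(H_{+})\backslash H$ assign a $\kappa$-net $(f_{\alpha})$ of elements of smaller rank which converges to $f$. Let $B$ be the least set which contains $A$ and all terms of the nets assigned to the elements of $B\backslash H$. Then $|B|\le\kappa$.

Apply tameness to $a_{0}$, $e$ and the null nets $(2^{k}|f-f_{\alpha}|)_{\alpha}$, indexed by the pairs $(f,k)\in(B\backslash H)\times\N$. We get a union of tails $X$ such that $t=\bigvee_{x\in X^{\vee}}T(a_{0}\wedge x)$ does not dominate $e$. Choose $d\in E$ with $0<d\le(e-t)^{+}$, and define
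$$C=\{c\in B\cap H:~ c\ge a-x\mbox{ for some }a\in A\mbox{ and }x\in X^{\vee}\}.$$

\textbf{Claim.} If $g\in F$, $a\in A$ and $g\not\le a$, then there is $c\in C$ with $g\not\le c$.\medskip

Let $b_{0}=a$, and assume that $b_{k-1}\in B\backslash H$ satisfies $g\not\le b_{k-1}$. Since $g+F_{+}$ is closed, every tail of the net assigned to $b_{k-1}$ has a term outside of $g+F_{+}$. Using the tail selected for the pair $(b_{k-1},k)$, we find $b_{k}\in B$ of smaller rank than $b_{k-1}$ such that $g\not\le b_{k}$ and $x_{k}=2^{k}|b_{k-1}-b_{k}|\in X$. The ranks decrease, and so the process stops at some $b_{n}\in H$. We have
$$a-b_{n}\le\sum_{k=1}^{n}2^{-k}x_{k}\le\bigvee_{k=1}^{n}x_{k}\in X^{\vee},$$
hence $b_{n}\in C$. This proves the claim.\medskip

Taking $a=a_{0}$ and $g=2a_{0}$ shows that $C\ne\varnothing$. Let $c\in C^{\wedge}$. As $A$ is directed downward and $X^{\vee}$ is directed upward, there are $a\in A$ and $x\in X^{\vee}$ such that
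$$c\ge(a-x)^{+}=a-a\wedge x\ge a-a_{0}\wedge x.$$
Therefore $Tc\ge e-t$, and since $Tc\ge0$, we get $Tc\ge d$. The set $C^{\wedge}\subset H_{+}$ is directed downward and has cardinality at most $\kappa$. Since $T|_{H}$ is $\kappa$-order continuous, $0$ is not the infimum of this set in $H$, and so there is $g\in H$ with $0<g\le C$. By the claim, $g\le A$.

The last assertion follows, because a set whose infimum in $L$ is $0$ has no strictly positive lower bounds in $H$.
\end{proof}

The first application may be compared with \cite[Corollary 9.6]{erz}, where the sublattice has to be regular and the convergence on $F$ has to be sturdy. It applies to $E=\Co(Y)$ with the compact-open topology, if $Y$ has a dense locally compact subspace (see \cite[Theorem 7.4]{erz}).

\begin{corollary}
Let $E$ be endowed with a locally solid topology which is stronger than the uo convergence, and let $T:F\to E$ be a continuous homomorphism. If $T$ is order continuous on a sublattice, then it is order continuous on the closure of this sublattice with respect to the convergence of $F$.
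\end{corollary}
\begin{proof}
It is enough to show that $T$ is $\kappa$-tame for every $\kappa$. Let $e>0$. Take a net whose tails are the positive parts of the neighborhoods of $0$ in $E$. This net is uo-null, and so there are a neighborhood $V$ of $0$ and $g\in[0,e)$ such that $e\wedge y\le g$, for all $y\in V_{+}$. Given a family of null nets in $F_{+}$, select the tails so that $TX\subset V$. Then $e\wedge T(f\wedge x)\le g$, for all $f\in F_{+}$ and $x\in X^{\vee}$, and so $e\not\le\bigvee_{x\in X^{\vee}}T(f\wedge x)$.
\end{proof}

\section{Local domination}\label{sloc}

From now until the end of Section \ref{sex} all lattices carry the uniform convergence. We will call $A\subset E$ \emph{locally dominated} if for every $e>0$ there are $d\in(0,e]$ and numbers $\lambda_{u}>0$ such that
$$(|u|-\lambda_{u}e)^{+}\bot d,\qquad\mbox{for all }u\in A.$$
We say that $E$ has the \emph{local $\kappa$-property} if every subset of cardinality at most $\kappa$ is locally dominated. For $\kappa=\aleph_{0}$ we call it the \emph{local $\sigma$-property}.

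\begin{example}\label{sigma}
Every principal ideal $E_{u}$ is locally dominated. Indeed, if $e>0$, there is $\lambda>0$ with $\lambda e\not\le u$, and then $d=(e-\frac{1}{\lambda}u)^{+}\in(0,e]$ is disjoint with $(|v|-r\lambda e)^{+}$, whenever $|v|\le ru$. The \emph{$\sigma$-property} means that each countable set lies in a principal ideal, and it is inherited by the quotients. Hence, if $F$ has the $\sigma$-property, then all Archimedean quotients of $F$ have the local $\sigma$-property.
\qed\end{example}

A lattice $E$ is \emph{weakly $\sigma$-distributive} if $\bigwedge_{\varphi\in\N^{\N}}\bigvee_{n}x_{\varphi(n),n}=0$ in $E^{\delta}$, for every order bounded double sequence in $E$ such that $x_{mn}\downarrow_{m}0$, for all $n$. This is the case for the order dense sublattices of $\R^{\Gamma}$ and, by Egorov's theorem, of $L_{0}(\mu)$ with a $\sigma$-finite $\mu$. Many of them, for instance $\bigcup_{p>1}L_{p}[0,1]$, lack the $\sigma$-property.

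\begin{example}
A weakly $\sigma$-distributive lattice has the local $\sigma$-property. Given $e>0$ and $(u_{n})\subset E_{+}$, apply the definition to $x_{mn}=e\wedge\frac{1}{m}u_{n}$. We get $\varphi$ and $d>0$ such that $d\le e-x_{\varphi(n),n}=(e-\frac{1}{\varphi(n)}u_{n})^{+}$, for all $n$. Then $d\bot(u_{n}-\varphi(n)e)^{+}$.
\qed\end{example}

\begin{example}\label{cc}
Let $Y$ be locally compact and let $F$ be $\Co_{c}(Y)$ or $\Co_{0}(Y)$. Note that $\Co_{c}(\R)$ does not have the $\sigma$-property. Let $Q:F\to E$ be a surjective homomorphism, and let $e=Qw>0$, where $w\ge0$. As $\delta\to0$, the functions $w_{\delta}=(w-\delta\1)^{+}$ converge to $w$ with the regulator $\sqrt{w}$, and so $d=Qw_{\delta}>0$, for some $\delta>0$. For $u\in F$ and $\lambda>\|u\|_{\infty}/\delta$ we have $(|u|-\lambda w)^{+}\bot w_{\delta}$. Thus, all Archimedean quotients of $F$ have the local $\kappa$-property, for every $\kappa$.
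\qed\end{example}

For a positive $T:F\to E$, a family $u=(u_{i})_{i\in I}$ in $F_{+}$ and $\varepsilon\in(0,\infty)^{I}$ let $X_{\varepsilon}=\{\varepsilon_{i}u_{i}\}_{i\in I}$, and for $f\in F_{+}$ define the following elements of $E^{\delta}$:
$$s_{\varepsilon}(f)=\bigvee_{x\in X_{\varepsilon}^{\vee}}T(f\wedge x),\qquad p_{T,u}(f)=\bigwedge_{\varepsilon}s_{\varepsilon}(f).$$
A null net in $F_{+}$ with the regulator $u_{i}$ has a tail in $[0,\varepsilon_{i}u_{i}]$, and $(\frac{1}{m}u_{i})_{m}$ is such a net. Hence, $T$ is $\kappa$-tame iff $p_{T,u}=0$, for every family with $|I|\le\kappa$.

\begin{proposition}\label{tame}
Let $T:F\to E$ and $S:G\to F$ be positive operators. Then:
\item[(i)] If $E$ has the local $\kappa$-property, then the identity operator on $E$ is $\kappa$-tame.
\item[(ii)] If every Archimedean quotient of $F$ has the local $\kappa$-property, then $T$ is $\kappa$-tame.
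\item[(iii)] If $T$ is $\kappa$-tame, and either $S$ is a homomorphism or $\kappa=\aleph_{0}$, then $TS$ is $\kappa$-tame.
\end{proposition}
\begin{proof}
(i): Let $e>0$, and let $d\in(0,e]$ and $\lambda_{i}>0$ be such that $(u_{i}-\lambda_{i}e)^{+}\bot d$, for all $i\in I$. Put $\varepsilon_{i}=\frac{1}{2\lambda_{i}}$. Then $(x-\frac{1}{2}e)^{+}\bot d$, for all $x\in X_{\varepsilon}^{\vee}$, and so $(s_{\varepsilon}(f)-\frac{1}{2}e)^{+}\bot d$, for every $f\in E_{+}$. As $0<d\le e$, this rules out $e\le s_{\varepsilon}(f)$.\medskip

(ii): Fix a family $u$ with $|I|\le\kappa$, and let $p=p_{T,u}$. The expression $s_{\varepsilon}(f)$ is increasing in $\varepsilon$ and in $f$, and is subadditive in $f$. Hence, $p$ is increasing and subadditive, and $0\le p(f)\le Tf$. It follows that $N=\{f\in F:~ p(|f|)=0\}$ is an ideal. It is uniformly closed, because if $f_{n}\in N$ and $|f-f_{n}|\le\frac{1}{n}v$, then $p(|f|)\le\frac{1}{n}Tv$, for every $n$. Thus, $F/N$ is Archimedean, and so it has the local $\kappa$-property.

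Assume that there is $w\in F_{+}\backslash N$. Then there are $y\in F_{+}\backslash N$ and $\lambda_{i}>0$ such that $y\wedge w_{i}\in N$, for all $i\in I$, where $w_{i}=(u_{i}-\lambda_{i}w)^{+}$. Let $J$ be the ideal generated by all $w_{i}$, and let $B=J\cap[0,y]$. An element of $B$ is dominated by a finite sum of multiples of the vectors $y\wedge w_{i}$, and so $B\subset N$. Let $s=\bigvee TB\in E^{\delta}$.

Fix $z\in B$ and $\delta>0$, and put $\varepsilon_{i}=\delta/\lambda_{i}$. Since $\varepsilon_{i}u_{i}\le\delta w+\varepsilon_{i}w_{i}$, for every $x\in X_{\varepsilon}^{\vee}$ there is $j\in J_{+}$ with $x\le\delta w+j$. We have $z+(y-z)\wedge j\in B$, and therefore
$$T((y-z)\wedge x)\le\delta Tw+T((y-z)\wedge j)\le\delta Tw+s-Tz.$$
As $p(z)=0$, it follows that $p(y)\le p(y-z)\le\delta Tw+s-Tz$. Taking the infimum over $\delta$ and $z$ yields $p(y)=0$, which contradicts $y\notin N$. Thus, $N=F$.\medskip

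(iii): Let $u$ be a family in $G_{+}$ and let $g\in G_{+}$. It is enough to show that $p_{TS,u}(g)\le p_{T,Su}(Sg)$. This is clear if $S$ is a homomorphism. Let $S$ be positive and $I\subset\N$. If $x=\bigvee_{n\in M}2^{-n}\varepsilon_{n}u_{n}$, for a finite $M\subset I$, then $Sx\le\sum_{n\in M}2^{-n}\varepsilon_{n}Su_{n}\le\bigvee_{n\in M}\varepsilon_{n}Su_{n}$. Since $S(g\wedge x)\le Sg\wedge Sx$, the inequality follows.
\end{proof}

\section{Order continuity on the uniform closure}\label{smain}

By the Maeda--Ogasawara theorem (see \cite[Chapter 7]{ab0}) we may view $E$ as an order dense sublattice of $\Co^{\infty}(K)$. Here $K$ is an extremally disconnected compact space, and $\Co^{\infty}(K)$ consists of the continuous functions $K\to[-\infty,\infty]$ which are finite off a nowhere dense set.

\begin{lemma}\label{infinity}
If $A\subset E_{+}$ is not locally dominated, then $Z=\bigcup_{u\in A}u^{-1}(\infty)$ is somewhere dense in $K$.
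\end{lemma}
\begin{proof}
Assume that $Z$ is nowhere dense, and let $e>0$. There is a nonempty clopen $U\subset K\backslash Z$ on which $e$ is finite and strictly positive. By compactness, for every $u\in A$ there is $\lambda_{u}>0$ such that $u\le\lambda_{u}e$ on $U$. Any $d\in E$ with $0<d\le e\1_{U}$ is disjoint with all $(u-\lambda_{u}e)^{+}$.
\end{proof}

The following construction will be used twice. Let $Q:F\to E$ be a homomorphism and let $Z\subset K$ be somewhere dense. Choose a nonempty clopen $U$ contained in the closure of $Z$, and $e\in E$ with $0<e\le\1_{U}$. Then $D=\{p\in Z:~ e(p)>0\}$ is dense in the open set $W=\{p\in K:~ e(p)>0\}$. Consequently,
\begin{equation}\label{vanish}
\mbox{if }y\in E_{e}\mbox{ vanishes on }D\backslash N,\mbox{ where }N\subset K\mbox{ is nowhere dense, then }y=0.
\end{equation}
Let $\Gamma=D\times\kappa^{+}$. For $f\in F$ define $\widetilde{f}\in\R^{\Gamma}$ by $\widetilde{f}(p,i)=(Qf)(p)$, if this value is finite, and $\widetilde{f}(p,i)=0$ otherwise. On $Q^{-1}E_{e}$ the map $f\mapsto\widetilde{f}$ is a homomorphism into $\ell_{\infty}(\Gamma)$. The finitely supported functions form an ideal $c_{00}(\Gamma)$, and so for every sublattice $F_{1}\subset Q^{-1}E_{e}$ the set
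$$H(F_{1})=\{(f,\widetilde{f}+c):~ f\in F_{1},~ c\in c_{00}(\Gamma)\}$$
is a sublattice of $F\times\ell_{\infty}(\Gamma)$.

\begin{lemma}\label{double}
Let $P\subset H(F_{1})$ be a set of cardinality at most $\kappa$ whose infimum in $H(F_{1})$ is $0$. Then $\inf_{(f,\varphi)\in P}\varphi(\gamma)=0$, for every $\gamma\in\Gamma$, and $\bigwedge_{(f,\varphi)\in P}Qf=0$ in $E$.
\end{lemma}
\begin{proof}
The first claim holds because $(0,\delta\1_{\{\gamma\}})\in H(F_{1})$ is not a lower bound of $P$, for any $\delta>0$. Since $|P|\le\kappa$, there is $i<\kappa^{+}$ such that $\varphi=\widetilde{f}$ on $D\times\{i\}$, for all $(f,\varphi)\in P$. Hence, the functions $Qf$ have pointwise infimum $0$ on $D$. Any of their positive lower bounds belongs to $E_{e}$ and vanishes on $D$, and so it is $0$ by \eqref{vanish}.
\end{proof}

\begin{proposition}\label{counter}
Let $Q:F\to E$ be a surjective homomorphism, where $E$ does not have the local $\kappa$-property. Then:
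\item[(i)] There are a homomorphism $S:G\to F$ and a sublattice $H\subset G$ such that $QS$ is $\kappa$-order continuous on $H$, but neither on $\overline{H}^{1}$ nor on $\overline{H}$.
\item[(ii)] If $Q$ is the identity, then in (i) one can make $QS|_{H}$ order continuous.
\item[(iii)] If $\kappa=\aleph_{0}$, then for some set $\Gamma$ there is a homomorphism from $F\times\ell_{\infty}(\Gamma)$ into $E$ which does not propagate $\sigma$-order continuity.
\end{proposition}
\begin{proof}
(i): For $u\in F_{+}$ let $Z_{u}=(Qu)^{-1}(\infty)$, which is nowhere dense. By Lemma \ref{infinity} there is $A\subset F_{+}$ with $|A|\le\kappa$ such that $Z=\bigcup_{u\in A}Z_{u}$ is somewhere dense. If $\kappa=\aleph_{0}$, by passing to partial sums we may assume that $A$ is an increasing sequence $(u_{n})$. Let $e$, $D$ and $\Gamma$ be as above. Take $w\in F_{+}$ with $Qw=e$, and let $F_{0}$ be the sublattice generated by $A\cup\{w\}$. Define
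$$G=\{(f,\varphi)\in F_{0}\times\R^{\Gamma}:~ \varphi=\widetilde{f}\mbox{ outside of }N\times\kappa^{+},\mbox{ for some nowhere dense }N\subset K\}.$$
The operations of $\Co^{\infty}(K)$ are pointwise wherever the functions are finite, and so $G$ is a sublattice of $F\times\R^{\Gamma}$. Let $S(f,\varphi)=f$ and $H=H(F_{0}\cap F_{w})$. Every finite subset of $D$ is nowhere dense, hence $H\subset G$. According to Lemma \ref{double}, $QS|_{H}$ is $\kappa$-order continuous.\medskip

For $u\in A$ let $h_{u}=(w,\varphi_{u})\in G$, where $\varphi_{u}$ vanishes on $(D\cap Z_{u})\times\kappa^{+}$ and agrees with $\widetilde{w}$ elsewhere. Let $f_{m}=w-w\wedge\frac{1}{m}u\in F_{0}\cap F_{w}$. Then $Qf_{m}=e-e\wedge\frac{1}{m}Qu$ vanishes on $Z_{u}$, and differs from $e$ by at most $\frac{1}{m}Qu$ elsewhere. Therefore,
$$|(f_{m},\widetilde{f_{m}})-h_{u}|\le\tfrac{1}{m}(u,\widetilde{u}),$$
and so $h_{u}\in\overline{H}^{1}$.

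We also have to take care of the kernel of $Q$. Let $B=F_{0}\cap[0,w]\cap\ker Q$. The lattice $F_{0}$ is a union of at most $\kappa$ finitely generated sublattices. Each of them has a strong unit, and is separable in the corresponding norm. Taking a countable dense subset of the trace of $B$ on each of them, we get $B_{0}\subset B$ such that $|B_{0}|\le\kappa$ and $B\subset\overline{B_{0}}^{1}$. For $b\in B_{0}$ we have $\widetilde{b}=0$, and so $(w-b,\widetilde{w})\in H_{+}$. Let
$$P=\left(\{h_{u}:~ u\in A\}\cup\{(w-b,\widetilde{w}):~ b\in B_{0}\}\right)^{\wedge}.$$
This is a downward directed subset of $\overline{H}^{1}$ with $|P|\le\kappa$ and $QSP=\{e\}$.

Let $(f,\varphi)\in G_{+}$ be a lower bound of $P$. Each point of $D$ belongs to some $Z_{u}$, hence $\varphi=0$. Since $0\le Qf\le e$, it follows from the definition of $G$ and \eqref{vanish} that $Qf=0$, and so $f\in B$. We have $f+b\le w$, for all $b\in B_{0}$, and consequently for all $b\in B$. Thus, $f+B\subset B$, which yields $nf\le w$, for all $n$, and so $f=0$. We conclude that the infimum of $P$ is $0$ in every sublattice of $G$ which contains $P$, and so $QS$ is not $\kappa$-order continuous on any such sublattice.\medskip

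(ii): Now $B=\{0\}$, and so we may take $F_{0}=E$ and $H=\{(f,\widetilde{f}):~ f\in E_{e}\}$. The proof that $P\subset\overline{H}^{1}$ and $\bigwedge P=0$ is unchanged. The operator $S$ maps $H$ isomorphically onto the ideal $E_{e}$, and so it is order continuous on $H$.\medskip

(iii): We use the objects from (i). The sets $Z_{u_{n}}$ increase and cover $D$, and so at each point of $\Gamma$ only finitely many $\widetilde{u_{n}}$ are nonzero. Hence, $v=\widetilde{w}+\sum_{n}\widetilde{u_{n}}$ is a strictly positive real function on $\Gamma$. The ideal $V\subset\R^{\Gamma}$ generated by $v$ is isomorphic to $\ell_{\infty}(\Gamma)$, and $F\times V$ contains $H$, $P$ and all regulators $(u_{n},\widetilde{u_{n}})$. Thus, the sublattice $L$ generated by $H\cup P$ is contained both in $G$ and in the adherence of $H$ in $F\times V$. The homomorphism $(f,\varphi)\mapsto Qf$ on $F\times V$ is $\sigma$-order continuous on $H$, but not on $L$.
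\end{proof}

We are ready for the main results. In view of Example \ref{sigma}, together they contain \cite[Theorem 10.3]{erz}.

\begin{theorem}\label{codomain}
For a vector lattice $E$ the following conditions are equivalent:
\item[(i)] $E$ has the local $\kappa$-property;
\item[(ii)] Every homomorphism into $E$ propagates $\kappa$-order continuity;
\item[(iii)] If a homomorphism into $E$ is order continuous on a sublattice $H$, then it is $\kappa$-order continuous on $\overline{H}$.\medskip

If $\kappa=\aleph_{0}$, these conditions are also equivalent to:
\item[(iv)] Every positive operator into $E$ propagates $\sigma$-order continuity.
\end{theorem}
\begin{proof}
If (i) holds, then by parts (i) and (iii) of Proposition \ref{tame} the operators in (ii) and (iv) are $\kappa$-tame, and so Theorem \ref{key} applies. (iv)$\Rightarrow$(ii)$\Rightarrow$(iii) is immediate, and (iii)$\Rightarrow$(i) is part (ii) of Proposition \ref{counter}.
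\end{proof}

For an uncountable $\kappa$ the analogue of (iv) holds only for $E=\{0\}$ (see Example \ref{ex2}). Note that the local $\sigma$-property, unlike the $\sigma$-property, passes to arbitrary products, because (iv) can be verified coordinatewise.

\begin{theorem}\label{domain}
For a vector lattice $F$ the following conditions are equivalent:
\item[(i)] Every Archimedean quotient of $F$ has the local $\kappa$-property;
\item[(ii)] $TS$ propagates $\kappa$-order continuity, for every homomorphism $S:G\to F$ and every positive $T:F\to E$;
\item[(iii)] If $S:G\to F$ and $T:F\to E$ are homomorphisms, and $TS$ is $\kappa$-order continuous on a sublattice $H$, then it is $\kappa$-order continuous on $\overline{H}$.\medskip

If $\kappa=\aleph_{0}$, these conditions are also equivalent to:
\item[(iv)] Every composition of positive operators $G\to F\to E$ propagates $\sigma$-order continuity;
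\item[(v)] For every set $\Gamma$, every positive operator on $F\times\ell_{\infty}(\Gamma)$ propagates $\sigma$-order continuity.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iv) follow from parts (ii) and (iii) of Proposition \ref{tame} and Theorem \ref{key}. (iv)$\Rightarrow$(ii)$\Rightarrow$(iii) is immediate. (iii)$\Rightarrow$(i) and (v)$\Rightarrow$(i) are parts (i) and (iii) of Proposition \ref{counter}.\medskip

(i)$\Rightarrow$(v): A positive operator $T$ on $F\times\ell_{\infty}(\Gamma)$ is a sum of positive operators $T_{1}$ and $T_{2}$ which factor through $F$ and $\ell_{\infty}(\Gamma)$, respectively. Both of these lattices satisfy (i), hence (iv). It remains to note that $T$ is $\sigma$-order continuous on a sublattice iff both $T_{1}$ and $T_{2}$ are.
\end{proof}

Letting $\kappa$ vary, we obtain results on order continuity in which the sublattice is not assumed to be regular.

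\begin{corollary}\label{nets}
All homomorphisms into $E$ propagate order continuity if and only if $E$ is a locally dominated subset of itself. If every Archimedean quotient of $F$ has the latter property, then all positive operators on $F$ propagate order continuity.
\end{corollary}
\begin{proof}
A lattice is locally dominated in itself iff it has the local $\kappa$-property for every $\kappa$. Now use (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i) in Theorem \ref{codomain}, and (i)$\Rightarrow$(ii) in Theorem \ref{domain}.
\end{proof}

By Example \ref{cc} the second claim applies to $\Co_{c}(Y)$ and $\Co_{0}(Y)$, for any locally compact $Y$. For $\Co(Y)$ we meet again the condition from \cite[Theorem 7.4]{erz}.

\begin{corollary}
For a metric space $Y$ the following conditions are equivalent:
\item[(i)] The points which have a compact neighborhood are dense in $Y$;
\item[(ii)] All homomorphisms into $\Co(Y)$ propagate order continuity;
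\item[(iii)] All positive operators into $\Co(Y)$ propagate $\sigma$-order continuity.
\end{corollary}
\begin{proof}
Assume (i) and let $e>0$. There is a nonempty relatively compact open $V$ on which $e$ is bounded away from zero. Every continuous function is bounded on $V$, and so any $d\in(0,e]$ which vanishes off $V$ witnesses that $\Co(Y)$ is locally dominated. This gives (ii) and (iii).

Now let $U$ be a nonempty open set in which no point has a compact neighborhood. For $n\in\N$ take a maximal $\frac{1}{n}$-separated subset of $U$. The closed balls of radius $\frac{1}{4n}$ centered at its points form a discrete family, and each of them contains an infinite closed discrete set. By Tietze's theorem there is $u_{n}\in\Co(Y)_{+}$ which is unbounded on each of these balls. Every nonempty open subset of $U$ contains such a ball, for some $n$. Hence, if $0<d\le e\le\1_{U}$, then some $u_{n}$ is unbounded on $\{d>0\}$, and so $(u_{n}-\lambda e)^{+}$ is not disjoint with $d$, for any $\lambda$. Thus, the local $\sigma$-property fails, and by Theorem \ref{codomain} so do (ii) and (iii).
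\end{proof}

Positivity can be relaxed as well. An order bounded operator $T$ into an order complete lattice is $\sigma$-order continuous if it maps the sequences decreasing to $0$ into order null sequences. This is equivalent to $\sigma$-order continuity of $|T|$ (the sequential form of \cite[Theorem 1.56]{ab}).

\begin{corollary}
Let $T:F\to E$ be order bounded, where $E$ is order complete. If $E$ has the local $\sigma$-property, or all Archimedean quotients of $F$ have it, then $T$ propagates $\sigma$-order continuity.
\end{corollary}
\begin{proof}
Let $T|_{H}$ be $\sigma$-order continuous. Then so is its modulus $R:H\to E$. As $0\le R\le|T|$ on $H$, it has a positive extension to $F$ (\cite[Theorem 1.26]{ab}), which we also denote by $R$. By Theorem \ref{codomain} or \ref{domain}, $R$ is $\sigma$-order continuous on every sublattice between $H$ and $\overline{H}$. The set $\{f\in F:~ |Tf|\le R|f|\}$ is uniformly closed and contains $H$, and so it contains $\overline{H}$. The claim follows.
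\end{proof}

\section{Counterexamples}\label{sex}

We start with an elementary example showing that the $\sigma$-property cannot be omitted from \cite[Theorem 10.3]{erz}, even for an order dense sublattice.

\begin{example}\label{ex1}
Let $D=\Q\cap[0,1]=\{q_{n}\}_{n\in\N}$ and $Y=[0,1]\backslash D$. Let $F_{0}$ be the lattice of all real functions on $[0,1]$ which are continuous off a finite subset of $D$. Then $\Co[0,1]$ is uniformly dense in $F_{0}$. Indeed, let $f$ be continuous off a nonempty finite $M\subset D$, let $r$ be the distance to $M$, and let $g\in\Co[0,1]$ agree with $f$ on $M$. The functions $f_{m}=g+((2mr-\1)^{+}\wedge\1)(f-g)$ are continuous and satisfy $|f-f_{m}|\le\frac{1}{m}u$, where $u\in F_{0}$ is $|f-g|/r$ off $M$, and $0$ on $M$.

The homomorphism $f\mapsto f|_{Y}$ from $F_{0}$ into $\Co(Y)$ is order continuous on $\Co[0,1]$, because functions whose restrictions have a strictly positive lower bound are bounded away from zero on a common interval. However, $h_{n}=\1-\1_{\{q_{1},\dots,q_{n}\}}$ decreases to $0$ in $F_{0}$, while $h_{n}|_{Y}=\1$.\medskip

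To make the sublattice order dense, let $\Gamma=D\times\omega_{1}$ and $\widetilde{f}(q,i)=f(q)$. Let $F\subset\R^{\Gamma}$ consist of the functions $\widetilde{f}+c$, where $f\in F_{0}$ and $c\in c_{00}(\Gamma)$, and let $H$ consist of those with $f\in\Co[0,1]$. The formula $T(\widetilde{f}+c)=f|_{Y}$ defines a homomorphism $F\to\Co(Y)$, and $H$ is both order dense and uniformly dense in $F$. If $\widetilde{f_{n}}+c_{n}\downarrow0$ in $H$, then as in Lemma \ref{double} we get $f_{n}\downarrow0$ on $D$, and so $f_{n}|_{Y}\downarrow0$ in $\Co(Y)$. Thus, $T|_{H}$ is $\sigma$-order continuous, but $T$ is not, since $\widetilde{h_{n}}\downarrow0$. In particular, the implication (iv)$\Rightarrow$(i) in \cite[Corollary 10.2]{erz} is false for $\sigma$-order continuity.
\qed\end{example}

The next example shows that the $\sigma$-property of both lattices does not suffice for nets.

\begin{example}\label{ex2}
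Let $\mu$ be the product of Lebesgue measures on $[0,1]^{\omega_{1}}$, and let $\chi_{im}$ be the indicator of $\{t:~ t_{i}\le\frac{1}{m}\}$, for $i<\omega_{1}$ and $m\in\N$. Fix a free ultrafilter $\mathcal{U}$ on $\N$, and for $f\in L_{\infty}(\mu)$ define $\nu_{i}(f)=\lim_{m\to\mathcal{U}}m\int f\chi_{im}\,d\mu$. We view $\nu_{i}$ as a probability measure on the spectrum of $L_{\infty}(\mu)$. Note that $\nu_{i}(\chi_{im})=1$ and $\nu_{j}(\chi_{im})=\frac{1}{m}$, for $j\ne i$.

Let $F$ be the $\ell_{\infty}$-sum of $L_{1}(\mu)$ and all $L_{1}(\nu_{i})$, let $T:F\to L_{1}(\mu)$ be the coordinate projection, and let $J:L_{\infty}(\mu)\to F$ be the diagonal embedding. Then $T$ is order continuous on $H=JL_{\infty}(\mu)$. As $m\to\infty$, the vectors $J(\1-\chi_{im})$ converge in norm to the vector $h_{i}$ whose coordinate in $L_{1}(\nu_{i})$ is $0$ and whose other coordinates are $\1$. Hence, $h_{i}\in\overline{H}$.

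Every $f\in L_{\infty}(\mu)$ depends on countably many variables, and so $\nu_{i}(|f|)=\int|f|\,d\mu$, for all but countably many $i$. Thus, $\|Tz\|\le\sup_{i}\|z_{i}\|_{L_{1}(\nu_{i})}$, for $z\in H$, and by continuity for $z\in\overline{H}$. A positive lower bound $z\in\overline{H}$ of all $h_{i}$ has $z_{i}=0$, for every $i$, and so $z=0$. Therefore, $P=\{h_{i}:~ i<\omega_{1}\}^{\wedge}$ decreases to $0$ in $\overline{H}$, while $TP=\{\1\}$.

It follows that the positive functional $\psi(z)=\int Tz\,d\mu$ is order continuous on $H$, but is not $\aleph_{1}$-order continuous on $\overline{H}$. The same is true for the operator $z\mapsto\psi(z)e$, where $e>0$ is an element of any vector lattice.
\qed\end{example}

\begin{remark}\label{power}
The operator $S$ cannot be omitted from the condition (iii) in Theorem \ref{domain}. Let $F=\R^{[0,1]}$, and let $Q$ be the quotient map modulo the functions which vanish off a meager set. A sequence decreasing to $0$ in $\Co[0,1]$ converges to $0$ off a meager set, and so $Q$ is $\sigma$-order continuous on $\Co[0,1]$. It is not $\sigma$-order continuous on the lattice $F_{0}$ from Example \ref{ex1}. Hence, $F$ fails the condition (i) for $\kappa=\aleph_{0}$.

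Nevertheless, every positive $T$ on $F$ is $\sigma$-order continuous on every uniformly closed sublattice $L$. Observe that a sequence which is eventually constant at each point converges uniformly in $F$. Let $h_{n}\downarrow0$ in $L$, let $t>0$, and let $M_{n}=\{h_{n}>th_{1}\}$. Then $h_{1}\1_{M_{n}}=\lim_{m}h_{1}\wedge m(h_{n}-th_{1})^{+}\in L$, and so $y=h_{1}\1_{\bigcap M_{n}}\in L$. Since $ty\le h_{n}$, for all $n$, we get $y=0$, and so $\bigcap M_{n}=\varnothing$. Thus, $(h_{n}-th_{1})^{+}$ is uniformly null, and every lower bound of $\{Th_{n}\}$ is below $tTh_{1}$, for all $t>0$.
\qed\end{remark}

\begin{question}\label{quest}
Can the factor $\ell_{\infty}(\Gamma)$ be omitted from the condition (v) in Theorem \ref{domain}?
\end{question}

\section{$\sigma$-regular sublattices}\label{sreg}

In this section we use the \emph{$\sigma$-order convergence}, in which $f_{\alpha}\to f$ if there is a sequence $y_{m}\downarrow0$ such that for each $m$ we eventually have $|f_{\alpha}-f|\le y_{m}$. It is Hausdorff and locally solid (see \cite[Section 3]{bctw}), and its adherences are determined by sequences. A sublattice is $\sigma$\emph{-regular} if its inclusion is $\sigma$-order continuous. Such a sublattice is order dense in its $\sigma$-order adherence (\cite[Proposition 11.1]{erz}). It was asked in \cite[Question 11.2]{erz} whether this adherence is $\sigma$-regular and $\sigma$-order closed, and whether the sublattice is \emph{super order dense} in it, i.e.\ whether each positive element of the adherence is the supremum of a countable subset of the sublattice.

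\begin{theorem}\label{sigreg}
For a vector lattice $F$ the following conditions are equivalent:
\item[(i)] $F$ is weakly $\sigma$-distributive;
\item[(ii)] For every set $\Gamma$ (possibly empty), every $\sigma$-regular sublattice $H$ of $F\times\ell_{\infty}(\Gamma)$ is order dense in its $\sigma$-order closure, and all sublattices between $H$ and this closure are $\sigma$-regular;
\item[(iii)] For every set $\Gamma$, the $\sigma$-order adherence of every $\sigma$-regular sublattice of $F\times\ell_{\infty}(\Gamma)$ is $\sigma$-regular.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): The lattice $G=F\times\ell_{\infty}(\Gamma)$ is weakly $\sigma$-distributive, since both factors are. Let us show that the identity operator on $G$ is $\aleph_{0}$-tame. Let $f\in G_{+}$ and $e>0$, and consider countably many null nets in $G_{+}$, the $n$-th of which is eventually dominated by each term of a sequence $x_{mn}\downarrow_{m}0$. There is $\varphi\in\N^{\N}$ such that $e\not\le\bigvee_{n}f\wedge x_{\varphi(n),n}$, and it suffices to select a tail of the $n$-th net in $[0,x_{\varphi(n),n}]$. Now the last assertion of Theorem \ref{key} gives $\sigma$-regularity, and the first one, applied to the singletons, gives order density.\medskip

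(ii)$\Rightarrow$(iii) is immediate.\medskip

(iii)$\Rightarrow$(i): Assume that (i) fails, and view $F$ as an order dense sublattice of $\Co^{\infty}(K)$. After scaling, there are an order bounded double sequence $x_{mn}\downarrow_{m}0$ and a nonempty clopen $U\subset K$ such that $\bigvee_{n}x_{\varphi(n),n}\ge2\cdot\1_{U}$, for all $\varphi$. Let $Z_{n}$ be the set where $x_{mn}\ge1$, for all $m$. If a nonempty clopen $V\subset U$ missed all $Z_{n}$, compactness would give $\varphi$ such that $x_{\varphi(n),n}\le1$ on $V$, for all $n$, which is impossible. Hence, $Z=\bigcup_{n}Z_{n}$ is somewhere dense.

Apply the construction from Section \ref{smain} to this $Z$, with $\kappa=\aleph_{0}$ and $Q$ the identity on $F$. By Lemma \ref{double}, $H=H(F_{e})$ is $\sigma$-regular in $F\times\ell_{\infty}(\Gamma)$. Let $L$ be its $\sigma$-order adherence. The vectors $f_{mn}=e-e\wedge x_{mn}$ increase to $e$ as $m\to\infty$, and they vanish on $Z_{n}$, because $e\le\1$. Hence, $\widetilde{f_{mn}}$ increases pointwise to a function $\varphi_{n}\in\ell_{\infty}(\Gamma)_{+}$ which vanishes on $(D\cap Z_{n})\times\omega_{1}$, and $(e,\varphi_{n})\in L$. The vectors $h_{n}=(e,\varphi_{1}\wedge\dots\wedge\varphi_{n})\in L$ decrease to $(e,0)$ in $F\times\ell_{\infty}(\Gamma)$.

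If $(f,\widetilde{f}+c)\in H$ lies in $[0,(e,0)]$, then $\widetilde{f}=-c$ is finitely supported, so that $\widetilde{f}=c=0$, and $f=0$ by \eqref{vanish}. Since $H$ is order dense in $L$, no strictly positive element of $L$ is below $(e,0)$. Thus, $h_{n}\downarrow0$ in $L$, and so $L$ is not $\sigma$-regular.
\end{proof}

The lattice $\Co[0,1]$ is not weakly $\sigma$-distributive, as witnessed by $x_{mn}(t)=(1-m|t-q_{n}|)^{+}$, where $(q_{n})$ enumerates the rationals in $[0,1]$. Hence, $\sigma$-regularity of the adherence fails in a Banach lattice of the form $\Co[0,1]\times\ell_{\infty}(\Gamma)$. The proof also shows that $H$ need not be order dense in its $\sigma$-order closure, which contains $(e,0)$. The other two parts of the question have negative answers even in a weakly $\sigma$-distributive lattice.

\begin{example}
Let $\Gamma=[0,1]\times\omega_{1}$, and let $H\subset\ell_{\infty}(\Gamma)$ consist of the functions $(t,i)\mapsto f(t)+c(t,i)$, where $f\in\Co[0,1]$ and $c\in c_{00}(\Gamma)$. This sublattice is order dense, hence $\sigma$-regular. Its $\sigma$-order adherence $L$ consists of the pointwise limits of the bounded sequences in $H$.

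For $q\in[0,1]$ we have $\1_{\{q\}\times\omega_{1}}\in L$, and all elements of $H_{+}$ below this function are finitely supported. The suprema in $L$ are pointwise, because $c_{00}(\Gamma)\subset L$. Thus, $H$ is not super order dense in $L$.

The indicator of $(\Q\cap[0,1])\times\omega_{1}$ is the supremum of an increasing sequence in $L$. It does not belong to $L$, because every element of $L$ is of the first Baire class on $[0,1]\times\{i\}$, for all but countably many $i$. Thus, $L$ is not $\sigma$-order closed.
\qed\end{example}

\end{document}
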